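# How Packed Is It? Linear Time, in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The congestion of a curve is the largest ratio between its length inside a ball and the radius of that ball. Har-Peled and Zhou gave a $42$-approximation in $O(n\log^3 n)$ time in the plane, with a factor that deteriorates as the dimension grows. In high dimensions, the known constant-factor approximations take quadratic time. We show that the congestion of a polygonal curve with $n$ edges in $\mathbb R^d$ can be $(1+\varepsilon)$-approximated in $O(dn)$ expected time, for any fixed $\varepsilon>0$. The hidden constant depends neither on $d$ nor on the congestion. In an arbitrary metric space, we get a $(2+\varepsilon)$-approximation in $O(n)$ expected time. These bounds assume that the spread is at most $2^{O(n)}$, and lose a logarithmic factor otherwise. The factor $2$ is optimal for metric spaces, and in Euclidean space the dependence on $1/\varepsilon$ cannot be polynomial unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

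## 1. Introduction

Driemel, Har-Peled and Wenk [DHW12] call a curve *$c$-packed* if no ball of radius $r$ contains more than $cr$ of its length. The best such $c$ is the *congestion* of the curve. Much of the appeal of this model is that it does not depend on the dimension. For fixed $\varepsilon$, the Fréchet distance between two $c$-packed curves can be $(1+\varepsilon)$-approximated in $O(cn)$ time [BDHR26]. Near-linear time, with linear dependence on $d$, is possible even if only one of the curves is $c$-packed [CHHO25].

Finding out whether a given curve fits the model has been more expensive than using the model. We show that it costs, up to a constant factor, no more than reading the curve.

**Previous work.** Vigneron [Vig14] computes a $(1+\varepsilon)$-approximation in roughly $(n/\varepsilon)^{d+2}$ time. For squares in the plane, there is an exact cubic-time algorithm [GKS13]. Gudmundsson, Sha and Wong [GSW20], working with cubes, gave a $2$-approximation in $O(dn^2\log n)$ time, and a planar $(6+\varepsilon)$-approximation in $\widetilde O(n^{4/3})$ time. A preprint of Aghamolaei et al. [AKGM20] states a planar $(4+\varepsilon)$-approximation in near-linear time.

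Har-Peled and Zhou [HZ25] obtained a $42$-approximation in $O(n\log^3 n)$ time for any set of segments in the plane. Their key observation is that random sampling circumvents Hopcroft's problem [Eri96], which stood in the way of the approach of [GSW20]. They conjectured that simple planar curves admit a $(1+\varepsilon)$-approximation in near-linear time.

**The challenge.** The subquadratic algorithms above rely on low-dimensional tools, such as quadtrees and well-separated pairs of points. In a general metric space, even a constant approximation for $n$ unrelated segments needs $\Omega(n^2)$ distance evaluations (Section 6). So one has to use the fact that the input is a curve. A curve comes with its own hierarchy of subcurves, and comparing nearby subcurves at all scales takes about $cn$ time [AFPY16, BDHR26]. However, $c$ can be as large as $2n$.

**Our result.** For a polygonal curve with $n$ edges, we give randomized algorithms with the following guarantees.

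| Space | Factor | Expected time | |
|---|---|---|---|
| Euclidean $\mathbb R^d$, any $d$ | $1+\varepsilon$ | $2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}\,dn$ | Theorem 5.2 |
| Any metric space | $2+\varepsilon$ | $n/\varepsilon^{O(1)}$ | Theorem 5.1 |
| $\mathbb R^d$, fixed $d$, balls or cubes | $1+\varepsilon$ | $n/\varepsilon^{O(d)}$ | Remark 5.3 |

The curve may intersect itself, and it may be replaced by a connected geometric graph. In particular, the conjecture of [HZ25] follows. Unlike [HZ25], we do not handle arbitrary sets of segments. The model of computation, including the role of the spread, is given in Section 2.1.

**Sketch of algorithm.** We zoom in on the curve, halving the scale in each round. We maintain a net of *centers*, and each center has a conflict list of the $O(c)$ subcurves near it. This is in the spirit of the net construction of Har-Peled and Mendel [HM06]. Two ideas make it fast.

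First, a vertex that should become a center, at a cost of $\lambda$, does so only with probability about $1/\lambda$. Otherwise it is discarded. Thus, each vertex pays a constant in expectation. A near-optimal ball has $\Omega(c)$ vertices around it, and $\lambda=O(c)$, so one of these vertices is likely to survive. We never need to guess $c$.

Second, a center inspects its surroundings only after a constant fraction of its list has changed, so the inspections are paid for by the changes. Between two inspections the curve looks like a cone around the center. A dense ball that is missed at a small scale can therefore be blown up into a dense ball that the previous inspection does see.

Each inspection is a problem on weighted points at a single scale, and we solve it by sampling.

**Paper organization.** Section 2 contains the definitions and the hierarchy of subcurves. Section 3 describes and analyzes the zooming algorithm. Section 4 shows that it sees a dense ball, and Section 5 shows how to find that ball. The lower bounds are in Section 6, and we conclude in Section 7.

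## 2. Preliminaries

### 2.1. Congestion

Let $X$ be a metric space. We write $|xy|$ for the distance between $x$ and $y$, and $B(x,r)$ for the closed ball.

**Definition 2.1.** A *polygonal curve* is a map $\pi:[0,\Lambda]\to X$, with breakpoints $0=t_0<\dots<t_n=\Lambda$, that is an isometry on each *edge* $[t_{j-1},t_j]$. Its *vertices* are $v_j=\pi(t_j)$, counted with multiplicity. In a normed space, we require the edges to be straight segments.

For $A\subseteq X$, let $\mu(A)$ be the measure of $\pi^{-1}(A)$. The *density* of $B(o,r)$ is $\mu(B(o,r))/r$. The *congestion* $c$ of $\pi$ is the supremum of the densities of all balls of $X$.

An edge has length at most $2r$ inside a ball of radius $r$. It follows that $2\le c\le 2n$. We identify a parameter interval with its image when we say that it meets, or lies in, a ball.

We access $X$ through three *primitives*:

- evaluate $\pi$ at a parameter of a given edge,
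- compute the distance between two points of the curve, and
- find a point of a given edge that is nearest to a given vertex.

In $\mathbb R^d$, under the Euclidean or the maximum norm, each primitive takes $O(d)$ time. We use the real RAM with random numbers and with $\lfloor\cdot\rfloor$ and $\lfloor\log_2\cdot\rfloor$, as is customary for quadtree algorithms.

The *spread* $\Phi$ is $\Lambda$ divided by the smallest positive distance between a vertex and another vertex or an edge. **All time bounds assume $\log\Phi=O(n)$.** This is a mild assumption, as $b$-bit integer coordinates in Euclidean space give $\log\Phi=O(b+\log(nd))$. Without it, the number of primitives is unchanged, and the remaining work grows by a factor of $O(\log n)$.

### 2.2. Standard tools

We use the bisection tree of Mehlhorn [Meh75]. Each node is an interval made of consecutive edges. The root is $[0,\Lambda]$, and the leaves are the edges. An internal node has up to three children: a *middle edge* containing its midpoint, the part to the left of that edge, and the part to the right of it. Empty parts are omitted.

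Let $\ell(p)$ be the length of a node $p$, and let $s(p)$ be its first vertex. The left and right children of $p$ have length at most $\ell(p)/2$. The tree has fewer than $n$ internal nodes. It can be built in $O(n)$ time by searching for each middle edge from both ends with doubling steps [Fre75].

**Lemma 2.2.** *The midpoints of two distinct internal nodes, both longer than $\beta$, are more than $\beta/2$ apart in $[0,\Lambda]$.*

*Proof.* Name the nodes $u$ and $w$ so that $w$ is not an ancestor of $u$. Either their interiors are disjoint, or $w$ lies in the left or right child of $u$. In both cases the midpoint of $u$ is not interior to $w$. ∎

A *scale* is a number $\rho=\Lambda/2^i$, with $i\ge0$ an integer. Start from the root, and replace internal nodes longer than $\rho$ by their children as long as possible. The result is a partition $F_\rho$ of $[0,\Lambda]$, whose elements are called *pieces*. Every piece is an edge or has length at most $\rho$. Every edge longer than $\rho$ is a piece.

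**Lemma 2.3.** *A ball of radius $R$ meets at most $10c\,(R/\rho+1/2)$ pieces of $F_\rho$.*

*Proof.* Cut $[0,\Lambda]$ into windows of length $\rho/2$. A window that meets the ball lies in the concentric ball of radius $R+\rho/2$. So there are at most $2c(R/\rho+1/2)$ such windows. It remains to show that a window $J$ meets at most five pieces.

A point separating two pieces is an endpoint of the middle edge of an internal node longer than $\rho$. If this edge lies in $J$, then $J$ contains the midpoint of the node. By Lemma 2.2, this happens for at most one node. If the edge does not lie in $J$, then its endpoint in $J$ is the first or the last breakpoint in $J$. Hence $J$ contains at most four separating points. ∎

For a vertex $x$ and a node $p$, define
$$
\delta(x,p)=\begin{cases}\text{the distance from $x$ to $p$} & \text{if $p$ is an edge,}\\ |x\,s(p)|-\ell(p) & \text{if $p$ is internal.}\end{cases}
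$$
The triangle inequality gives three properties.

- **(D1)** $\delta(x,p)$ is at most the distance from $x$ to any point of $p$.
- **(D2)** If $q$ is a child of $p$, then $\delta(x,q)\ge\delta(x,p)$.
- **(D3)** $|\delta(x,p)-\delta(y,p)|\le|xy|$.

## 3. The algorithm: Zooming in on a budget

Fix $0<\varepsilon\le1/25$, and set
$$
K=3/\varepsilon^2,\qquad C=4K,\qquad \kappa=25C,\qquad \theta=\varepsilon/\kappa,\qquad a=3\kappa/\varepsilon .
$$

### 3.1. Centers and the pool

The algorithm has one round for each scale, in decreasing order. We call a round by its scale. Some vertices become *centers*, and a center remains one forever. Each center $x$ has a *conflict list* $L(x)$ of pieces, and a *counter*.

The *pool* consists of the vertices that may still become centers. Initially it is $\{v_0,\dots,v_{n-1}\}$. Each of these vertices $v$ is attached to the edge that starts at it, and has an independent uniform random number $u_v\in[0,1]$. A piece is *live* if a pool vertex is attached to one of its edges. Note that every pool vertex of $p\in F_\rho$ is within distance $\rho$ of $s(p)$. Each live piece has a center as its *owner*.

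The output of the algorithm is a collection of snapshots.

**Definition 3.1.** The *snapshot* of a center $x$ in round $\sigma$ is the weighted point set $Q$ obtained from $L(x)$ as follows. A piece of length at most $\sigma$ forms a single *arc*. For a longer piece, which is an edge, find a point on it nearest to $x$. Take the portion of the edge within distance $2C\sigma$ of this point, and cut it into $O(C)$ arcs of length at most $\sigma$. Each arc contributes its first point to $Q$, weighted by the length of the arc.

### 3.2. A round

In the first round, of scale $\Lambda$, the only center is $v_n$. It owns the root, its list consists of the root, and its counter is zero. We take its snapshot. Each later round $\rho$ has four steps.

1. **Split.** Replace every internal piece $p$ longer than $\rho$ by its children. In each list $L(x)$ containing $p$, replace $p$ by those children $q$ that have $\delta(x,q)\le2C\rho$. The owner of a live child $q$ is the center nearest to $s(q)$, among the centers whose lists contained $p$.

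2. **Gamble.** A live piece $p$ is an *orphan* if its owner is at distance more than $2\rho$ from $s(p)$. The *sponsor* of an orphan is its owner at the beginning of this step. While there is an orphan $p$, do the following.
   - Let $x$ be the sponsor of $p$, and let $\lambda=|L(x)|$.
   - Remove the first pool vertex $y$ of $p$ from the pool.
   - If $u_y\le a/\lambda$, make $y$ a center, with $L(y)=\{q\in L(x):\delta(y,q)\le C\rho\}$. It becomes the owner of each live $q\in L(y)$ for which it is closer to $s(q)$ than the current owner is.

3. **Prune.** Remove from each list $L(x)$ the pieces $q$ with $\delta(x,q)>C\rho$.

4. **Inspect.** Take a snapshot of each center created in this round, and set its counter to zero. For an older center $x$, call $p\in L(x)$ *active* if at least one of the following three numbers lies in $(\rho,C\rho]$: the value $\delta(x,p)$, and the distances from $x$ to the two endpoints of $p$. If $x$ has active pieces, add their number to its counter. If this takes the counter above $\theta|L(x)|$, take a snapshot of $x$ and reset the counter to zero.

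Conceptually there are infinitely many rounds, but all of them are idle from some point on.

### 3.3. Analysis

**Lemma 3.2.** *At the end of round $\rho$, the following hold.*

1. *For every center $x$, we have $L(x)=\{p\in F_\rho:\delta(x,p)\le C\rho\}$.*
2. *The owner of a live piece $p$ is a center nearest to $s(p)$, and its distance from $s(p)$ is at most $2\rho$.*
3. *A center created in this round is at distance more than $\rho$ from all centers created before it.*
4. *Every list, and every value $\lambda$ used in Step 2, is at most $\kappa c$ in size. Every counter is at most $\varepsilon c$.*

*Proof.* The claims hold after the first round. Assume that they hold for the scale $2\rho$.

Internal children of a piece of $F_{2\rho}$ have length at most $\rho$, so Step 1 produces $F_\rho$. By (D2), after Step 1 every center $x$ has
$$
L(x)=\{q\in F_\rho:\delta(x,q)\le2C\rho\}.\tag{3.1}
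$$
Consider a live child $q$ of a split piece $p$. The owner of $p$ was within $4\rho$ of $s(p)$, and thus within $6\rho$ of $s(q)$. By (D1) and (D2), every center within $6\rho$ of $s(q)$ had $p$ in its list. So after Step 1, every live piece is owned by a nearest center, at distance at most $6\rho$.

In Step 2 owners only get closer, so no new orphans appear, and every sponsor satisfies (3.1). Suppose that a center $y$ is created for an orphan $p$ with sponsor $x$. Then $|xy|\le7\rho\le C\rho$. By (D3) and (3.1), the list $L(y)$ consists of all $q\in F_\rho$ with $\delta(y,q)\le C\rho$. By (D1), this includes all pieces for which $y$ is the new nearest center. Hence owners remain nearest centers.

All previous centers were farther than $2\rho$ from $s(p)$, while $|y\,s(p)|\le\rho$. This proves (3). Step 2 ends with no orphans, which proves (2). Step 3 establishes (1).

Every piece in (3.1) meets $B(x,(2C+1)\rho)$. By Lemma 2.3, there are at most $10c(2C+3/2)\le\kappa c$ of them. Finally, a counter that increases and is not reset is at most $\theta\kappa c=\varepsilon c$. ∎

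**Lemma 3.3.** *The algorithm runs in $n/\varepsilon^{O(1)}$ expected time, counting each primitive as one step. The same bound holds for the expected total size of the snapshots.*

*Proof.* **Creating centers.** Let $\lambda_y$ be the value of $\lambda$ when the center $y$ was created, with $\lambda_{v_n}=1$. Let $Z=\sum_y\lambda_y$. When a vertex $y$ leaves the pool, $u_y$ is examined for the first time, so it is independent of $\lambda$. The expected contribution of $y$ to $Z$ is therefore at most $\lambda\cdot a/\lambda=a$. Hence $\mathbb E[Z]\le an+1$.

**Counting entries.** An *entry* is a pair $(x,p)$ such that $p$ belongs to $L(x)$ at some time. At most $Z$ entries are made when centers are created. Every other entry comes from splitting an entry, and each split makes at most three.

Suppose that $p$ is split in round $\rho$. All centers with $p$ in their lists are within $2C\rho+2\rho$ of $s(p)$, and so within $8C\rho$ of each other. Charge the entry of the oldest of these centers to $p$. This accounts for fewer than $n$ splits overall.

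Charge each other entry $(y,p)$ to $y$. If $y$ was created in round $\sigma$, then Lemma 3.2(3) gives $\sigma<8C\rho$, and so $\ell(p)>\sigma/(8C)$. Moreover, $p$ lies in an internal piece of the initial list of $y$, and that piece has length at most $\sigma$. By Lemma 2.2, such a piece contains at most $16C+1$ internal nodes longer than $\sigma/(8C)$. So $y$ is charged at most $(16C+1)\lambda_y$ times. The total number of entries is thus $P=O(n+CZ)$.

**Snapshots.** An entry is active in $O(\log C)$ rounds. A snapshot triggered by a counter uses up at least $\theta|L(x)|$ units of that counter. Hence the lists used for all snapshots have total size $O(Z+\theta^{-1}P\log C)$. The snapshots are larger by a factor of $O(C)$. In expectation, this is $n/\varepsilon^{O(1)}$.

**Implementation.** The pool vertices of a piece form a suffix of the vertices attached to it. They are represented by one index, which the children inherit. Each piece keeps pointers to its entries.

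When an entry is made, we compute in $O(\log C)$ time the rounds in which it is active and the round in which it is pruned, and put these events in a queue. We also queue the round in which each internal piece splits. For each live piece we queue the round in which it becomes an orphan, and update this event when its owner changes. Events that would occur after their piece splits are omitted, and obsolete events are ignored.

There are $O(n+P\log C)$ events. Apart from handling them and taking snapshots, the only work is $O(n+Z)$ in Step 2. Every event occurs at a scale $\Omega(\Lambda/(C\Phi))$. An array with one bucket per round thus implements the queue with additive overhead $O(\log\Phi+\log C)$. For larger spread, use a heap instead. ∎

## 4. One of the snapshots is dense

### 4.1. A dense ball with many vertices around it

Gudmundsson et al. [GSW20] grow an optimal cube until it hits a vertex. We need a quantitative version of their argument.

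**Lemma 4.1.** *There is a ball $B(o,r)$ of density at least $(1-6\varepsilon)c$ such that $B(o,r/\varepsilon)$ contains at least $\varepsilon c$ vertices.*

*Proof.* Take a ball $B(o,r_0)$ of density at least $(1-\varepsilon)c$. Let $R$ be the distance from $o$ to its $\lceil\varepsilon c\rceil$th nearest vertex. If $R\le r_0/\varepsilon$, we are done.

Otherwise, note that fewer than $2\varepsilon c$ edges have an endpoint at distance less than $R$ from $o$. These edges contribute at most $4\varepsilon cr_0$ to $\mu(B(o,r_0))$. Every other edge meeting $B(o,r_0)$ has length at most $2r_0$ inside it, and length at least $2(R-r_0)$ inside $B(o,R)$. Therefore
$$
\mu(B(o,R))\ge\frac{R-r_0}{r_0}\,(1-5\varepsilon)cr_0\ge(1-6\varepsilon)cR,
$$
and $B(o,R)$ is the required ball. ∎

Fix such a ball $B=B(o,r)$. It depends only on the input. Its density is at least $1$, so $r\le\Lambda$, and there is a scale $\rho$ with
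$$
\rho\le\varepsilon r<2\rho .
$$

**Lemma 4.2.** *With probability at least $1-e^{-3}$, at the end of round $\rho$ there is a center $x$ with $|xo|+r\le K\rho$.*

*Proof.* Call a vertex $v$ *lucky* if $v=v_n$ or $u_v\le a/(\kappa c)$. The probability that $B(o,r/\varepsilon)$ contains no lucky vertex is at most $\exp(-\varepsilon c\cdot a/(\kappa c))=e^{-3}$. So assume that it contains a lucky vertex $v$.

By Lemma 3.2(4), a lucky vertex becomes a center when it leaves the pool. At the end of round $\rho$, either $v$ is a center, or it is a pool vertex of a live piece. By Lemma 3.2(2), in both cases some center $x$ has $|xv|\le3\rho$. Then
$$
|xo|+r\le3\rho+r/\varepsilon+r\le(3+2/\varepsilon^2+2/\varepsilon)\rho\le K\rho .\qquad∎
$$

### 4.2. From the missed ball back to the last snapshot

**Lemma 4.3.** *With probability at least $1-e^{-3}$, there is a snapshot, of some center $x$ in some round $\sigma$, and a ball $B(o',r')\subseteq B(x,C\sigma)$ with $\sigma/\varepsilon\le r'\le3\sigma/\varepsilon$, such that one of the following holds.*

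- *(A) The density of the ball is at least $(1-11\varepsilon)c$.*
- *(B) We have $o'=x$, and the density is at least $(1-11\varepsilon)c/2$.*

*If $X$ is a normed space, then (A) can be achieved.*

*Proof.* Let $x$ be the center given by Lemma 4.2. Let $\sigma\ge\rho$ be the round of its last snapshot, up to and including round $\rho$. If $\sigma=\rho$, then $B$ itself satisfies (A). So assume that $t=\sigma/\rho\ge2$.

**The curve is nearly a cone around $x$.** By (D1) and Lemma 3.2(1), all pieces of $F_\rho$ that meet $B$ are in $L(x)$ at the end of round $\rho$. Call such a piece *quiet* if it was not active for $x$ in any round $\tau$ with $\rho\le\tau\le\sigma/2$.

The counter of $x$ was not reset during these rounds, so at most $\varepsilon c$ of the pieces are not quiet. Each has length at most $2r$ inside $B$. Also, $\mu(B(x,2\rho))\le2c\rho\le2\varepsilon cr$. Let $E$ be the set of quiet pieces that meet $B$ and do not lie in $B(x,2\rho)$. Then
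$$
\text{the pieces of $E$ have total length at least $(1-10\varepsilon)cr$ inside $B$.}\tag{4.1}
$$

Let $e\in E$. Suppose that $\ell(e)\le\rho$. Then $|x\,s(e)|\le(K+1)\rho\le C\rho$. As $e$ is not active in round $\rho$, this forces $|x\,s(e)|\le\rho$, which puts $e$ inside $B(x,2\rho)$. This is a contradiction, so $e$ is an edge. Similarly, $\delta(x,e)\le K\rho$ and inactivity give $\delta(x,e)\le\rho$.

We claim that each endpoint $w$ of $e$ is either *near*, meaning $|xw|\le\rho$, or *far*, meaning $|xw|>C\sigma/2$. If $\rho<|xw|\le C\rho$, then $e$ is active in round $\rho$. If $C\rho<|xw|\le C\sigma/2$, take the scale $\tau$ with $C\tau/2<|xw|\le C\tau$. Then $\rho<\tau\le\sigma/2$, and $\ell(e)\ge|xw|-\rho>\tau$. So $e$ belongs to $F_\tau$, is in the list of $x$ in round $\tau$, and is active in that round. Both cases contradict the quietness of $e$, which proves the claim.

At least one endpoint of $e$ is far. Indeed, an edge with two near endpoints lies in $B(x,2\rho)$.

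**Metric spaces.** By (4.1), we have $|E|\ge(1-10\varepsilon)c/2$. Let $r'=\sigma/\varepsilon\le C\sigma/2$. Each edge of $E$ has a point within $\rho$ of $x$, and a far endpoint. So its length inside $B(x,r')$ is at least $r'-\rho\ge(1-\varepsilon)r'$. This gives (B).

**Normed spaces.** We blow up $B$ around $x$. Let
$$
o'=x+t(o-x)\qquad\text{and}\qquad r'=t(r+\rho).
$$
Then $\sigma/\varepsilon\le r'\le3\sigma/\varepsilon$, and $\|o'-x\|+r'\le(K+1)\sigma\le C\sigma$.

For $e\in E$, let $y$ be its near endpoint if it has one, and its point nearest to $x$ otherwise. Then $\|y-x\|\le\rho$. Every endpoint of $e$ other than $y$ is at distance more than $C\sigma/2-\rho\ge(K+1)\sigma$ from $y$.

Consider the map $g(w)=y+t(w-y)$. For $w\in e\cap B$ we have $\|w-y\|\le(K+1)\rho$, so $g(w)$ still lies on $e$. Furthermore,
$$
\|g(w)-o'\|=\|t(w-o)-(t-1)(y-x)\|\le t(r+\rho)=r'.
$$
Thus the length of $e$ inside $B(o',r')$ is at least $t$ times its length inside $B$. Since $r'\le(1+\varepsilon)tr$, summing over $E$ and using (4.1) gives (A). ∎

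## 5. Approximating the maximum congestion

It remains to search the snapshots. Let $Q$ be the snapshot of $x$ in round $\sigma$, and let $\omega(\cdot)$ denote the weight of the points of $Q$ in a set.

The arcs of $Q$ have disjoint interiors and lie in $B(x,3C\sigma)$. They cover the part of the curve in $B(x,C\sigma)$, by Lemma 3.2(1). Hence the total weight is at most $3Cc\sigma$, and
$$
\omega(B(z,R))\le\mu(B(z,R+\sigma))\quad\text{for all $z$ and $R$.}\tag{5.1}
$$

The *score* of a point $z$ is
$$
\max_{k=1,\dots,\lfloor10/\varepsilon\rfloor}\ \frac{\omega(B(z,k\sigma))}{(k+1)\sigma}.
$$
It can be computed with $|Q|$ distance evaluations and $O(|Q|+1/\varepsilon)$ additional time. By (5.1), the score is at most the density of an explicit ball, and so it is at most $c$. Our algorithms try some *candidate* points for each snapshot, and return the best score together with its ball.

For the analysis, consider the snapshot of Lemma 4.3, and rename its ball $B(o,r)$. Let $Q^*=Q\cap B(o,r+\sigma)$. Then $\omega(Q^*)\ge\mu(B(o,r))$. In case (A), this is at least $c\sigma/(2\varepsilon)$. So if a point $q\in Q$ is sampled with probability proportional to its weight, then
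$$
\Pr[q\in Q^*]\ge\frac{1}{6C\varepsilon}=\frac{\varepsilon}{72}.\tag{5.2}
$$

**Theorem 5.1.** *Let $\pi$ be a polygonal curve with $n$ edges and congestion $c$ in a metric space, and let $\varepsilon\in(0,1)$. In $n/\varepsilon^{O(1)}$ expected time and primitives, one can compute a ball and a lower bound $\gamma$ on its density, such that $\gamma\ge c/(2+\varepsilon)$ with probability at least $9/10$.*

*Proof.* For each snapshot, the candidates are its center $x$ and $\lceil216/\varepsilon\rceil$ independent samples from $Q$. The running time follows from Lemma 3.3.

In case (A), by (5.2), some candidate $z$ lies in $Q^*$ with probability at least $1-e^{-3}$. Then $Q^*\subseteq B(z,2r+2\sigma)$, so the score of $z$ is at least
$$
\frac{(1-11\varepsilon)cr}{2r+4\sigma}\ge(1-13\varepsilon)\frac c2 .
$$
In case (B), the score of $x$ is at least $\mu(B(x,r))/(r+3\sigma)\ge(1-14\varepsilon)c/2$.

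The total failure probability is at most $2e^{-3}<1/10$. Rescaling $\varepsilon$ by a constant completes the proof. ∎

In Euclidean space we can leave the curve to find a better center. We use the sampling approach to enclosing balls with outliers [BHI02, Din20], with Frank–Wolfe steps [Cla10].

**Theorem 5.2.** *Let $\pi$ be a polygonal curve with $n$ edges and congestion $c$ in Euclidean $\mathbb R^d$, and let $\varepsilon\in(0,1/2)$. In $2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}\,dn$ expected time, one can compute a ball and a lower bound $\gamma$ on its density, such that $\gamma\ge c/(1+\varepsilon)$ with probability at least $9/10$.*

*Proof.* Let $m=\lceil4/\varepsilon\rceil$. A *trial* samples $q_0,\dots,q_{m-1}$ independently from $Q$, and generates the candidates
$$
z_1=q_0,\qquad z_{k+1}=(1-\alpha_k)z_k+\alpha_kq_k,\qquad\text{where }\alpha_k=\frac2{k+2}.
$$
We run $\lceil3(72/\varepsilon^2)^m\rceil$ trials for each snapshot. The running time again follows from Lemma 3.3.

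Consider the snapshot of Lemma 4.3(A), and let $R=r+\sigma$. Call a point $z$ *good* if the points of $Q^*$ outside $B(z,(1+\varepsilon)R)$ have weight at most $\varepsilon\,\omega(Q^*)$. The score of a good point is at least
$$
\frac{(1-\varepsilon)(1-11\varepsilon)cr}{(1+\varepsilon)R+2\sigma}\ge(1-17\varepsilon)c .
$$

If $z_k$ is not good, then by (5.2), with probability at least $\varepsilon^2/72$ the sample $q_k$ lies in $Q^*$ and outside $B(z_k,(1+\varepsilon)R)$. So with probability at least $(\varepsilon^2/72)^m$, we have $q_0\in Q^*$, and the above event occurs at every step until a good candidate appears. We claim that in this case a good candidate does appear.

Suppose not. Then $z_k$ is the mean of a distribution on $\{q_0,\dots,q_{k-1}\}\subseteq B(o,R)$, namely the one given by the convex combinations above. Its variance $V_k$ satisfies $V_k\le R^2$ and
$$
V_{k+1}=(1-\alpha_k)V_k+\alpha_k(1-\alpha_k)\|q_k-z_k\|^2 .
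$$
Let $D=(1+\varepsilon)^2R^2$ and $h_k=D-V_k$. Then $h_1=D$, and $h_{k+1}\le(1-\alpha_k)h_k+\alpha_k^2D$. By induction, $h_k\le4D/(k+2)$, and so $h_m<\varepsilon D$. But $h_m\ge D-R^2\ge\varepsilon D$, a contradiction.

Hence some trial produces a good candidate with probability at least $1-e^{-3}$. Rescaling $\varepsilon$ completes the proof. ∎

**Remark 5.3 (fixed dimension, and cubes).** In $\mathbb R^d$, under the Euclidean or the maximum norm, one can take as candidates the points of a grid of sidelength $\sigma/d$ in $B(x,C\sigma)$. One of them is within $\sigma$ of $o$, and its score is $(1-O(\varepsilon))c$. For fixed $d$, this gives a $(1+\varepsilon)$-approximation in $n/\varepsilon^{O(d)}$ expected time.

The papers [GSW20, HZ25] measure *Euclidean* length inside *cubes*. For this variant, run Section 3 in the maximum norm. On each edge, Euclidean length is a multiple of $\mu$, by a factor in $[1,\sqrt d]$. The proofs of Lemmas 4.1 and 4.3(A) treat the edges that they keep one at a time, and bound the rest in terms of $\mu$. So they apply to Euclidean length, with the error terms multiplied by at most $\sqrt d$. It suffices to replace $\varepsilon$ by $\varepsilon/\sqrt d$, and to weight the arcs by their Euclidean lengths.

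**Remark 5.4.** The output never overestimates $c$. Taking the best of $O(\log(1/\varphi))$ runs therefore reduces the failure probability to $\varphi$. The theorems also apply to a connected geometric graph: a tour traversing each edge exactly twice is a curve with exactly twice the congestion.

## 6. What cannot be improved

**The factor 2.** Give $[0,n]$ the metric $\min(|s-t|,2)$, for $n\ge4$, and let $\pi$ be the identity map with unit edges. The congestion is $n/2$. Now add to the space one point, at distance $1$ from all the others. The congestion becomes at least $n$, but no primitive changes its answer. So no factor below $2$ is possible in Theorem 5.1, whatever the running time.

**Connectivity.** Take $n$ unit segments, with all distances between different segments equal to $n$. The congestion is $2$. If $k$ random segments are made to coincide, then it is at least $2k$. A primitive involves at most two segments, and detects the change with probability at most $(k/n)^2$. Hence any constant approximation for arbitrary sets of segments needs $\Omega(n^2)$ primitives.

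**The dependence on $\varepsilon$.** The following reduction uses incidence vectors of graphs, as does the hardness proof for the smallest $k$-enclosing ball [She15].

**Theorem 6.1.** *It is NP-hard to approximate the congestion of a Euclidean curve with $n$ edges within a factor of $1+1/n$, when the dimension is part of the input. In particular, the running time in Theorem 5.2 cannot be made polynomial in $n$, $d$ and $1/\varepsilon$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*Proof.* We go through an intermediate problem. An *item* $i$ consists of a point $p_i$ with $\|p_i\|\le1$, a number $R_i\in[1/2,2]$, and a positive integer weight $M_i$. A pair $(z,r)$ *captures* item $i$ if $\|z-p_i\|^2+R_i^2\le r^2$. The *value* of the pair is the captured weight divided by $r$. Let $\Psi$ be the maximum value, and let $M=\sum_iM_i$. The pair $(0,3)$ shows that $\Psi\ge M/3$.

**From graphs to items.** Let $G$ be a graph with $N\ge3$ vertices and independence number $\alpha$. Orient its edges. Let $b_v$ be the signed incidence vector of the vertex $v$, padded with $N-\deg v$ private coordinates equal to $1$. Then $\|b_v\|^2=N$. For $u\ne v$, the product $\langle b_u,b_v\rangle$ is $-1$ if $u$ and $v$ are adjacent, and $0$ otherwise.

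Let $H=N^5$, and define $\tau>0$ by $\tau^2=8(1-1/N)/(NH)$. Note that $\tau\le1/N^2$. Create one heavy item, with $p_0=0$, $R_0=1$ and $M_0=H$. For each vertex $v$, create an item with $p_v=b_v/N$, $R_v^2=1+\tau-1/N$ and $M_v=1$.

A pair that misses the heavy item has value at most $2N<H$. A pair that captures it has $r^2=1+\|z\|^2+s$ for some $s\ge0$. Such a pair captures $v$ exactly when $2\langle z,b_v\rangle\ge N(\tau-s)$.

Suppose that it captures a set $S$ of $k$ vertices, spanning $m$ edges. Let $A=(Nk+2m)/4$, so that $2\tau A\le1$. We claim that
$$
r^2\ge1+\tau^2A.\tag{6.1}
$$
This is clear if $k=0$ or $s>\tau$. Otherwise, sum the capture inequalities over $S$, and use $\|\sum_{v\in S}b_v\|^2=Nk-2m$. We get
$$
\|z\|^2\ge\frac{(\tau-s)^2N^2k^2}{4(Nk-2m)}\ge(\tau-s)^2A .
$$
Since $s+(\tau-s)^2A\ge\tau^2A+s(1-2\tau A)$, inequality (6.1) follows. For an independent set $S$, equality is attained by $s=0$ and $z=(\tau/2)\sum_{v\in S}b_v$.

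Expanding the logarithms,
$$
\ln\frac{H+k}{\sqrt{1+\tau^2A}}=\ln H+\frac{k-2(1-1/N)m}{N^6}+O(N^{-8}).
$$
The numerator on the right is at most $k-m\le\alpha$, and it equals $\alpha$ for a maximum independent set. Therefore
$$
\ln\Psi=\ln H+\alpha N^{-6}+O(N^{-8}).\tag{6.2}
$$

**From items to a curve.** Let $\xi=N^{-8}$. Round the numbers $R_i$ to multiples of $\xi$, which changes $\Psi$ by a factor of $1\pm O(\xi)$. For each item $i$, create $\xi^{-3}M_i$ *sites* $p_i+R_if$, where each site has its own new coordinate direction $f$. At each site put a *coil*, which is a segment of length $\xi$ traversed $\xi^{-2}$ times.

Join the coils into one curve, using at most $\xi^{-3}M$ additional edges. These edges add at most $2\xi^{-3}M=O(\xi)\,\xi^{-4}\Psi$ to any density, so we may ignore them. We claim that
$$
c=(1\pm O(\xi))\,\xi^{-4}\Psi.\tag{6.3}
$$

If $(z,r)$ captures an item, then $r\ge1/2$, and $B(z,r+\xi)$ contains all coils of this item. This gives the lower bound.

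For the upper bound, consider a ball $B(o,r)$. If it meets at most one coil, then its density is at most $2\xi^{-2}$. If $r>3$, then its density is at most $\xi^{-4}M/3\le\xi^{-4}\Psi$. In the remaining case we have $1/4\le r\le3$, since sites are at least $1/\sqrt2$ apart.

Write $o=z+w$, where $w$ is the component in the new coordinates. Then $\|w\|\le6$, so at most $36\xi^{-2}$ sites have $\langle w,f\rangle>\xi$. Any other site whose coil meets the ball satisfies
$$
(r+\xi)^2\ge\|z-p_i\|^2+\|w-R_if\|^2\ge\|z-p_i\|^2+R_i^2-4\xi .
$$
Its item is thus captured by a pair $(z,r')$ with $r'=(1+O(\xi))r$. So the ball meets at most $\xi^{-3}\Psi r'+36\xi^{-2}$ coils, each of length $1/\xi$. This proves (6.3).

The curve has polynomial size, and more than $1/\xi$ edges. By (6.2) and (6.3), for large $N$, a $(1+1/n)$-approximation of $c$ determines $\alpha$. ∎

## 7. Conclusions

The congestion of a curve can be approximated arbitrarily well in time linear in the size of the input, in any dimension. Apart from the triangle inequality, the zooming algorithm uses only that the edges are geodesics and that they form a curve. Linear structure is needed only to get below the factor $2$.

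Several questions remain open. Our use of randomization is essential to the analysis, and we do not know a deterministic algorithm with comparable guarantees in high dimensions. We also do not know whether the logarithmic factor for super-exponential spread can be removed. Finally, it would be interesting to determine the best factor achievable for high-dimensional cubes, and to reduce the dependence on $\varepsilon$, which we made no attempt to optimize.
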